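\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title[Nonadapted It\^{o} formula and unitary evolutions]{A Nonadapted It\^{o}
Formula without Kernels and Sharp Conditions for Unitary Quantum Stochastic
Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum It\^{o} formula; Nonadapted quantum stochastic calculus;
Quantum stochastic evolutions; Unitarity; Explosion}

\begin{abstract}
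Belavkin's nonadapted quantum stochastic (QS) It\^{o} formula is proved, as an
identity of forms, with square integrability of one boundary trace in place of
kernel and Fock scale estimates. It is applied to the QS evolution equation
whose bounded coefficients may act on the whole past and future of the noise.
For every pseudoisometric generator the uniqueness of a solution with square
integrable trace is established, together with a necessary and sufficient
condition for its existence. An isometric evolution is constructed whenever the
commutator of the scattering coefficient with the number $N$ of future quanta
has norm less than $1$, and the commutator of the creation coefficient is of
order $N^{1/2}$. For a pseudounitary generator the evolution is unitary if the
same holds for the past quanta. The constant $1$ and the exponent $1/2$ are
shown to be optimal. Pseudounitarity alone is shown not to imply isometry, even
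for generators in Belavkin's kernel algebra, and not to imply unitarity, even
for adapted generators.
\end{abstract}

\maketitle

\section{Introduction}

Belavkin [1] freed the QS calculus of Hudson and Parthasarathy [2] from
adaptedness, with the aim of solving evolution equations whose coefficients
act on the noise at all times. His Theorem 2 gives the It\^{o} formula
$\dd(U^{\ast}U)=\dd\Lambda(\mathbf{G}^{\star}\mathbf{G}
-\mathbf{U}^{\star}\mathbf{U})$ for operators with relatively bounded kernels.
His Theorem 3 identifies the kernel of a solution of
$\dd U=\dd\Lambda((\mathbf{S}-\hat{\mathbf{I}})\mathbf{U})$ with a
chronological product, and deduces that $U$ is isometric or unitary when
$\mathbf{S}$ is pseudoisometric or pseudounitary. That argument presupposes a
solution in the kernel algebra. Its existence is proved in [1, Corollary 3]
for generators which act trivially on the Fock space.

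The nonadapted integrals and their product formula were developed further in
[3--6], in Fock scales or under domain conditions on the Malliavin derivative.
Adapted unitary evolutions were studied in [7,8], and in [9] for coefficients
driven by a QS flow. We know of no theorem giving existence and unitarity for
a general class of noncommuting anticipating coefficients.

In this paper we prove such a theorem and show that its hypotheses are sharp.
We first obtain the It\^{o} formula from a single integrability assumption
(Theorem 1). This is weak enough to support an existence theory for merely
measurable generators, with an exact criterion of solvability (Theorem 2). Our
main result (Theorem 3 and Corollary 3) says that a pseudoisometric generator
defines an isometric evolution as soon as
\[
\operatorname*{ess\,sup}_{x}\Vert[N_{x},S_{0}^{0}(x)]\Vert<1,\qquad
\int\Vert[N_{x},S_{+}^{0}(x)](1+N_{x})^{-1/2}\Vert^{2}\dd x<\infty ,
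\]
where $N_{x}$ counts the quanta after time $x$. The first inequality ensures
that each scattered quantum creates on average less than one quantum in the
future. For a pseudounitary generator, the same conditions for the past then
give unitarity. Neither the constant $1$ nor the exponent $1/2$ can be relaxed
(Theorem 4). One of our examples has Weyl operators as coefficients, so the
existence assumption cannot be removed from Theorem 3 of [1], even within its
own class of generators.

Several ideas are borrowed. The reading of a QS equation as a boundary
condition in Fock space is due, in the Markovian case, to Chebotarev [10] and
Gregoratti [11]. The damping of jumps by a factor $r<1$ goes back to Kato [12],
and the damped evolution is a transfer function of the kind studied in [13].
Our sufficient condition is modelled on the conservativity criterion of
Chebotarev and Fagnola [14]. Birth processes were realized as quantum flows
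with unbounded Markovian coefficients by Fagnola [15].

\section{Traces of QS integrals and the It\^{o} formula}

Let $\cH$ and $\cE$ be separable Hilbert spaces, the initial space and the
multiplicity space. We take $X=\mathbb{R}_{+}$, a spatial variable being
absorbed into $\cE$. As in [1], $\cG=\cH\otimes\cF$ consists of the square
integrable functions $a(\vk)\in\cH\otimes\cE^{\otimes\vk}$ of finite chains
$\vk\subset\mathbb{R}_{+}$, and $\cG(\xi)$ is the space with weight
$\xi^{|\vk|}$ and norm $\Vert a\Vert(\xi)$. We write $|\cdot|$ for the norm in
the fibres, $\vk^{t}=\vk\cap[0,t)$, and $\dot{a}(x,\vk)=a(\vk\sqcup x)$. The
Fock space over a set $\Delta$ is $\cF_{\Delta}$, and $N(\Delta)$ is
multiplication by $|\vk\cap\Delta|$. Operators in $\cG$ act in $\cG\otimes\cE$
by ampliation. We shall use the elementary identity
\begin{equation}\label{sum}
\int\sum_{x\in\vk}F(x,\vk\setminus x)\,\dd\vk=\iint F(x,\vk)\,\dd x\,\dd\vk ,
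\qquad F\geq0 .
\end{equation}

Fix a finite horizon $\tau$. Denote by $\Vert\cdot\Vert_{p}$ the $L^{p}$ norm
on $[0,\tau)$ of a vector or operator function, and put
$\cL=L^{2}([0,\tau);\cG\otimes\cE)$. By a \emph{process} we mean a function
\begin{equation}\label{proc}
\psi_{t}(\vk)=a(\vk)+\sum_{x\in\vk^{t}}d(x,\vk\setminus x)
+\int_{0}^{t}g(x,\vk)\,\dd x,\qquad 0\leq t\leq\tau ,
\end{equation}
with initial value $a\in\cG$, drift $g\in L^{1}([0,\tau);\cG)$ and measurable
$d$. The sum is the Skorokhod integral of $d$. By Minkowski's inequality the
function $\gamma(\vk)=\int_{0}^{\tau}|g(x,\vk)|\dd x$ is square integrable.
Hence for almost every $\vk$ the path $t\mapsto\psi_{t}(\vk)$ is left
continuous, and is absolutely continuous between the points of $\vk$.
Processes whose paths agree for almost all $\vk$ are identified. By
(\ref{sum}), the \emph{incoming} and \emph{outgoing traces}
\[
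y(x,\vk)=\psi_{x}(\vk\sqcup x),\qquad
u(x,\vk)=\psi_{x+0}(\vk\sqcup x)=y(x,\vk)+d(x,\vk)
\]
are defined almost everywhere. We say that $\psi$ has \emph{finite flux} if
$u\in\cL$. All this applies equally on subintervals of $[0,\tau]$.

For a bounded measurable function $h$ on $[0,\tau)$ with $\inf h>0$, we denote
by $V_{t}$ and $\bar{V}_{t}$ the operators of multiplication by
\begin{equation}\label{V}
V_{t}(\vk)=\sum_{s\in\vk\cap[t,\tau)}h(s),\qquad
\bar{V}_{t}(\vk)=\sum_{s\in\vk^{t}}h(s).
\end{equation}
For $h=1$ these are the numbers $N_{t}=N([t,\tau))$ and
$\bar{N}_{t}=N([0,t))$ of future and past quanta.

\begin{theorem}
For any $a\in\cG$, $u\in\cL$ and $g\in L^{1}([0,\tau);\cG)$ there is exactly
one process with initial value $a$, outgoing trace $u$ and drift $g$. It is a
continuous function of $t$ with values in $\cG$, its incoming trace belongs to
$\cL$, and
\begin{gather}
\Vert\psi_{t}\Vert^{2}=\Vert a\Vert^{2}+\int_{0}^{t}
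\bigl(2\re\langle\psi_{x}|g(x)\rangle+\Vert u(x)\Vert^{2}
-\Vert y(x)\Vert^{2}\bigr)\dd x,\label{ito}\\
\max\bigl\{\sup\nolimits_{t}\Vert\psi_{t}\Vert,\ \Vert y\Vert_{2}\bigr\}
\leq\Vert a\Vert+\Vert u\Vert_{2}+\Vert g\Vert_{1}.\label{est}
\end{gather}
For every bounded real Borel function $f$ one has, omitting the argument $x$,
\begin{multline}\label{wito}
\langle\psi_{t}|f(V_{t})\psi_{t}\rangle-\langle a|f(V_{0})a\rangle\\
=\int_{0}^{t}\bigl(2\re\langle f(V)\psi|g\rangle+\langle u|f(V)u\rangle
-\langle y|f(V+h)y\rangle\bigr)\dd x .
\end{multline}
\end{theorem}

\begin{proof}
A process with these data must equal $a(\vk)+\int_{0}^{t}g(s,\vk)\dd s$ when
$\vk^{t}=\emptyset$, and otherwise
\[
\psi_{t}(\vk)=u(x,\vk\setminus x)+\int_{x}^{t}g(s,\vk)\,\dd s,\qquad
x=\max\vk^{t}.
\]
Conversely, these formulas define a process (\ref{proc}) with $d=u-y$. They
show that
\[
\sup_{t}|\psi_{t}(\vk)|\leq\beta(\vk):=\Bigl(|a(\vk)|^{2}
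+\sum_{x\in\vk^{\tau}}|u(x,\vk\setminus x)|^{2}\Bigr)^{1/2}+\gamma(\vk),
\]
and $\beta$ is square integrable by (\ref{sum}). Almost every chain avoids a
given $t$, so dominated convergence gives the continuity in $\cG$.

Along a single path, the ordinary calculus of functions with finitely many
jumps gives
\begin{multline*}
|\psi_{t}(\vk)|^{2}+\sum_{x\in\vk^{t}}|y(x,\vk\setminus x)|^{2}\\
=|a(\vk)|^{2}+\sum_{x\in\vk^{t}}|u(x,\vk\setminus x)|^{2}
+2\re\int_{0}^{t}\langle\psi_{s}(\vk)|g(s,\vk)\rangle\,\dd s .
\end{multline*}
The right side is integrable in $\vk$, because $\beta\gamma$ is. Integrating
and using (\ref{sum}), we obtain $y\in\cL$ and (\ref{ito}).

For $\delta>0$ let $F(t)=\delta+\Vert a\Vert^{2}+\Vert u\Vert_{2}^{2}
+2\int_{0}^{t}\Vert\psi\Vert\Vert g\Vert\dd x$. Then
$\Vert\psi_{t}\Vert^{2}+\int_{0}^{t}\Vert y\Vert^{2}\dd x\leq F(t)$, and hence
$(\sqrt{F})'\leq\Vert g\Vert$. Letting $\delta\to0$ gives (\ref{est}).

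Finally, $V_{t}(\vk)$ is left continuous in $t$, is constant between the
points of $\vk$, and drops by $h(x)$ at $x\in\vk$. Therefore
$f(V_{t})\psi_{t}$ is a process of finite flux with drift $f(V)g$, outgoing
trace $f(V)u$ and incoming trace $f(V+h)y$. The polarized form of (\ref{ito})
gives (\ref{wito}).
\end{proof}

A QS integral $U^{t}=U^{0}+\Lambda^{t}(\mathbf{D})$ in the sense of
[1, (1.2)], applied to a vector $a$, is the function (\ref{proc}) with initial
value $U^{0}a$ and
\[
d(x)=D_{+}^{0}(x)a+D_{0}^{0}(x)\dot{a}(x),\qquad
g(x)=D_{+}^{-}(x)a+D_{0}^{-}(x)\dot{a}(x).
\]
On columns $\mathbf{k}=(k^{-},k^{0},k^{+})$ put
$(\mathbf{k}|\mathbf{k})=2\re\langle k^{-}|k^{+}\rangle+\Vert k^{0}\Vert^{2}$,
and let $\mathbf{a}(x)=(0,\dot{a}(x),a)$.

\begin{corollary}
Suppose that $U^{0}a\in\cG$, that $g\in L^{1}$, and that $d$ and the incoming
trace $y$ of $U^{t}a$ belong to $\cL$. Then $U^{t}a\in\cG$ and (\ref{ito})
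holds for this process. If $y=U_{+}^{0}a+U_{0}^{0}\dot{a}$, where
$\mathbf{U}(x)=[U_{\nu}^{\mu}(x)]$ is a triangular matrix with
$U_{-}^{-}(x)=U^{x}=U_{+}^{+}(x)$, and if
$\mathbf{G}=\mathbf{U}+\mathbf{D}$, then
\begin{equation}\label{bel}
\Vert U^{t}a\Vert^{2}-\Vert U^{0}a\Vert^{2}=\int_{0}^{t}
\bigl((\mathbf{Ga}|\mathbf{Ga})-(\mathbf{Ua}|\mathbf{Ua})\bigr)\dd x .
\end{equation}
\end{corollary}

Indeed, $u=y+d\in\cL$. The middle components of $\mathbf{Ga}$ and
$\mathbf{Ua}$ are $u$ and $y$, their last components equal $U^{x}a$, and their
first components differ by $g$.

The identity (\ref{bel}) is the quadratic form of the It\^{o} formula
[1, (2.9)]. The processes $U^{t}=\iota(T^{t})$ of [1, Theorem 2] satisfy our
hypotheses for all $a\in\bigcap_{\xi}\cG(\xi)$: splitting the sum in
[1, (2.1)] according to the position of $x$ gives
$y=U_{+}^{0}a+U_{0}^{0}\dot{a}$, and the integrability follows from
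[1, (2.4)]. Weak formulas of this type are known under Fock scale or Malliavin
differentiability assumptions [3,4,6]. In Theorem 1 the data $a,u,g$ are
arbitrary, and this is what permits the fixed point argument below.

\section{Nonadapted QS evolution and its Abel approximation}

By a \emph{generator} we mean four strongly measurable functions
\begin{align*}
S(x)&\colon\cG\otimes\cE\to\cG\otimes\cE, & L(x)&\colon\cG\to\cG\otimes\cE,\\
M(x)&\colon\cG\otimes\cE\to\cG, & K(x)&\colon\cG\to\cG
\end{align*}
with values in bounded operators and with finite $\Vert S\Vert_{\infty}$,
$\Vert L\Vert_{2}$, $\Vert M\Vert_{2}$, $\Vert K\Vert_{1}$. They are the
entries $S_{0}^{0},S_{+}^{0},S_{0}^{-},S_{+}^{-}$ of the matrix $\mathbf{S}$
in [1]. No adaptedness and no kernel representation is assumed. The evolution
equation [1, (3.4)] states that $\mathbf{G}=\mathbf{SU}$. Applying both sides
to $\mathbf{a}$, we get for $\psi_{t}=U^{t}a$ the system
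\begin{equation}\label{eq}
u(x)=S(x)y(x)+L(x)\psi_{x},\qquad g(x)=M(x)y(x)+K(x)\psi_{x},
\end{equation}
which makes sense for any process of finite flux. We take $\psi_{0}=a$; for
another initial operator one replaces $a$ by $U^{0}a$.

The generator is \emph{pseudoisometric} if $S^{\ast}S=1$, $M=-L^{\ast}S$ and
$K=-\ii H-\frac{1}{2}L^{\ast}L$ with $H=H^{\ast}$, almost everywhere.
Equivalently,
\begin{equation}\label{piso}
2\re\langle\varphi|M\eta+K\varphi\rangle+\Vert S\eta+L\varphi\Vert^{2}
=\Vert\eta\Vert^{2},\qquad\varphi\in\cG,\ \eta\in\cG\otimes\cE .
\end{equation}
It is \emph{pseudounitary} if also $SS^{\ast}=1$. Together with (\ref{eq}) we
consider the damped equations
\begin{equation}\label{eqz}
u=z(Sy+L\psi),\qquad g=My+K\psi,\qquad|z|<1 .
\end{equation}

\begin{theorem}
\textup{(i)} If a generator has $\Vert S\Vert_{\infty}<1$, then for any
$a\in\cG$ and $w\in\cL$ the system $u=Sy+L\psi+w$, $g=My+K\psi$, $\psi_{0}=a$
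has a unique solution of finite flux, and
$\sup_{t}\Vert\psi_{t}\Vert\leq\mathrm{const}\,(\Vert a\Vert+\Vert w\Vert_{2})$.

\textup{(ii)} For a pseudoisometric generator, the solutions $U_{z}^{t}a$ of
(\ref{eqz}) define contractions $U_{z}^{t}$, holomorphic in $z$, and
$\Vert U_{z}^{t}a\Vert$ does not increase with $t$. For each $t$, the strong
limit of $U_{rz}^{t}$ as $r\uparrow1$ exists for almost every $z$ on the unit
circle.

\textup{(iii)} For a pseudoisometric generator, (\ref{eq}) has at most one
solution of finite flux with $\psi_{0}=a$. It has one if and only if
\begin{equation}\label{crit}
\liminf_{r\uparrow1}\frac{\Vert a\Vert^{2}-\Vert U_{r}^{\tau}a\Vert^{2}}
{1-r^{2}}<\infty .
\end{equation}
In that case $\Vert\psi_{t}\Vert=\Vert a\Vert$, and $U_{r}^{t}a\to\psi_{t}$
uniformly in $t$.
\end{theorem}

\begin{proof}
(i) Divide $[0,\tau)$ into finitely many intervals on each of which
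\[
q=\Vert S\Vert_{\infty}+\Vert L\Vert_{2}+\Vert M\Vert_{2}+\Vert K\Vert_{1}<1 .
\]
On one such interval fix the initial value. By Theorem 1 a pair $(u,g)$
determines $\psi$ and $y$. By (\ref{est}), the affine map
$(u,g)\mapsto(Sy+L\psi+w,\,My+K\psi)$ has Lipschitz constant at most $q$ for
the norm $\Vert u\Vert_{2}+\Vert g\Vert_{1}$. Its fixed point is the unique
solution on the interval and depends boundedly on the data. The solutions on
successive intervals are then joined.

(ii) If a process of finite flux satisfies $g=My+K\psi$, and $v=Sy+L\psi$,
then (\ref{ito}) and (\ref{piso}) give
\begin{equation}\label{bal}
\Vert\psi_{t}\Vert^{2}+\int_{0}^{t}\Vert v\Vert^{2}\dd x
=\Vert a\Vert^{2}+\int_{0}^{t}\Vert u\Vert^{2}\dd x .
\end{equation}
By (i) for the generator $(0,0,M,K)$, there is exactly one such process for
each $a\in\cG$ and $u\in\cL$. Thus
\[
\psi_{t}=A_{t}a+B_{t}u,\qquad v=Ca+Qu,
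\]
where $A_{t},B_{t},C,Q$ are linear contractions. The equation (\ref{eqz}) says
that $u=zv$, so that
\[
v=v_{z}:=(1-zQ)^{-1}Ca,\qquad U_{z}^{t}=A_{t}+zB_{t}(1-zQ)^{-1}C .
\]
Now (\ref{bal}) becomes
\begin{equation}\label{def}
\Vert a\Vert^{2}-\Vert U_{z}^{t}a\Vert^{2}
=(1-|z|^{2})\int_{0}^{t}\Vert v_{z}\Vert^{2}\dd x .
\end{equation}
This proves the first assertions. The last one is Fatou's theorem: a bounded
holomorphic function on the disc, with values in the operators on a separable
Hilbert space, has strong radial limits almost everywhere [13, Chapter V].

(iii) Solutions of (\ref{eq}) of finite flux correspond to solutions
$v\in\cL$ of $(1-Q)v=Ca$, with $u=v$. They preserve the norm by (\ref{bal}).
If $a=0$, almost every path therefore vanishes at all rational times, and by
left continuity it vanishes identically. Then $v=u=0$. This proves the
uniqueness and shows that $\ker(1-Q)=0$.

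By (\ref{def}), the condition (\ref{crit}) means that $v_{r}$ is bounded along
a sequence $r\uparrow1$. Any weak limit point of this sequence satisfies
$v=Ca+Qv$. Conversely, if $Ca=(1-Q)v$, then
\[
v_{r}=v-(1-r)(1-rQ)^{-1}Qv .
\]
The contractions $(1-r)(1-rQ)^{-1}$ tend to zero on the range of $1-Q$, since
$\Vert(1-rQ)^{-1}(1-Q)\Vert\leq2$. This range is dense, because a Hilbert
space contraction and its adjoint have the same fixed vectors. Hence
$v_{r}\to v$ in $\cL$. This gives (\ref{crit}), and also
$\sup_{t}\Vert U_{r}^{t}a-\psi_{t}\Vert\leq\Vert rv_{r}-v\Vert_{2}\to0$.
\end{proof}

When the strong limit $U^{t}=\lim_{r\uparrow1}U_{r}^{t}$ exists for all $t$,
we call it the \emph{Abel solution} of the evolution equation. By (iii) it
agrees with every solution of finite flux. Part (i) also solves the equation
in the Fock scale without any isometry assumption.

\begin{corollary}
Let $\xi\geq1$ and $Z_{x}=\xi^{N_{x}/2}$. Suppose that the functions
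$ZSZ^{-1}$, $ZLZ^{-1}$, $ZMZ^{-1}$, $ZKZ^{-1}$ again form a generator, and
that $\Vert ZSZ^{-1}\Vert_{\infty}<\sqrt{\xi}$. Then for every $a\in\cG(\xi)$
the equation (\ref{eq}) has a unique solution for which $Z_{t}\psi_{t}$ is a
process of finite flux, and
$\sup_{t}\Vert\psi_{t}\Vert\leq\mathrm{const}\,\Vert a\Vert(\xi)$.
\end{corollary}

Indeed, $Z_{t}\psi_{t}$ has drift $Zg$, outgoing trace $Zu$ and incoming trace
$\sqrt{\xi}Zy$. So (\ref{eq}) for $\psi$ is equivalent to (\ref{eq}) for
$Z\psi$ with the generator $Z(\xi^{-1/2}S,\,L,\,\xi^{-1/2}M,\,K)Z^{-1}$, to
which Theorem 2(i) applies. An adapted generator commutes with $Z$, and then
any $\xi\geq1$ with $\xi>\Vert S\Vert_{\infty}^{2}$ will do. This includes the
generators of [1, Corollary 3].

\section{Isometry and unitarity of the nonadapted evolution}

We now look for a condition on the coefficients which implies (\ref{crit}).
Let us say that a generator satisfies the \emph{forward condition} if there
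are a weight $h$ as in (\ref{V}), a constant $0\leq\theta<1$ and a nonnegative
$c\in L^{1}[0,\tau)$ with the following property. For almost every $x$, and
all $\varphi\in\cG$ and $\eta\in\cG\otimes\cE$ in the domain of $V=V_{x}$, the
vector $S\eta+L\varphi$ belongs to $\Dom V^{1/2}$ and
\begin{multline}\label{lyap}
2\re\langle V\varphi|M\eta+K\varphi\rangle
+\Vert V^{1/2}(S\eta+L\varphi)\Vert^{2}\\
\leq\Vert(V+\theta h(x))^{1/2}\eta\Vert^{2}
+c(x)\Vert(1+V)^{1/2}\varphi\Vert^{2}.
\end{multline}
The left side is the form of $\mathbf{S}^{\star}V\mathbf{S}$. The
\emph{backward condition} is the same requirement, possibly with other
$h,\theta,c$, for $(S^{\ast},M^{\ast},L^{\ast},K^{\ast})$ in place of
$(S,L,M,K)$ and $\bar{V}_{x}$ in place of $V_{x}$. By (\ref{piso}), a
pseudoisometric generator commuting with $V_{x}$ satisfies (\ref{lyap}) with
$\theta=c=0$. In particular this holds in the adapted case.

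We shall also need time reversal on an interval $[0,t]$. Let $\rho(s)=t-s$
there and $\rho(s)=s$ elsewhere, and let $R=R^{-1}$ be the induced unitary
operator in $\cG$. If $\psi$ has finite flux on $[0,t]$, then by Theorem 1 so
has $\tilde{\psi}_{s}(\vk)=\psi_{(t-s)+0}(\rho\vk)$, and
\begin{equation}\label{rev}
\tilde{g}(x)=-Rg(t-x),\qquad\tilde{y}(x)=Ru(t-x),\qquad
\tilde{u}(x)=Ry(t-x).
\end{equation}
The \emph{reflected generator} is
$x\mapsto R(S^{\ast},M^{\ast},L^{\ast},K^{\ast})(t-x)R$.

\begin{theorem}
\textup{(i)} Let a pseudoisometric generator satisfy the forward condition.
Then the Abel solution $U^{t}$ exists and is a strongly continuous family of
isometries. For every $a\in\Dom N_{0}^{1/2}$, in particular for
$a\in\cG(\xi)$ with $\xi>1$, the function $\psi_{t}=U^{t}a$ is the unique
solution of (\ref{eq}) of finite flux, and
\begin{equation}\label{main}
\Vert V_{t}^{1/2}\psi_{t}\Vert^{2}+(1-\theta)\int_{0}^{t}h\Vert y\Vert^{2}\dd x
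\leq\exp\Bigl\{\int_{0}^{t}c\,\dd x\Bigr\}\Vert(1+V_{0})^{1/2}a\Vert^{2}.
\end{equation}

\textup{(ii)} Let a pseudounitary generator satisfy the backward condition.
Then for each $t$ the operators $U_{r}^{t\ast}$ converge strongly to the
isometry $R\tilde{U}^{t}R$, where $\tilde{U}$ is the Abel solution for the
generator reflected on $[0,t]$.

\textup{(iii)} If a pseudounitary generator satisfies both conditions, then
all $U^{t}$ are unitary.
\end{theorem}

\begin{proof}
(i) We do not yet know that the solutions of (\ref{eqz}) stay in the domain of
$V^{1/2}$. So we first transfer (\ref{lyap}) to the bounded function
$f(\lambda)=\lambda/(1+\ve\lambda)$, $\ve>0$. We claim that for \emph{all}
$\varphi$ and $\eta$, with $v=S\eta+L\varphi$,
\begin{equation}\label{reg}
2\re\langle f(V)\varphi|M\eta+K\varphi\rangle+\langle v|f(V)v\rangle
\leq\langle\eta|f(V+\theta h)\eta\rangle
+c\,\langle\varphi|(1+f(V))\varphi\rangle .
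\end{equation}
By the spectral theorem, any self-adjoint $Y\geq0$ satisfies
\begin{equation}\label{my}
\langle v|f(Y)v\rangle=\min_{v'\in\Dom Y^{1/2}}
\bigl\{\Vert Y^{1/2}v'\Vert^{2}+\ve^{-1}\Vert v-v'\Vert^{2}\bigr\},
\end{equation}
with the minimum attained at $v'=(1+\ve Y)^{-1}v$. Put
\[
\varphi'=(1+\ve V)^{-1}\varphi,\quad\eta'=(1+\ve(V+\theta h))^{-1}\eta,\quad
\varphi''=\varphi-\varphi',\quad\eta''=\eta-\eta' .
\]
Since $f(V)\varphi=V\varphi'=\ve^{-1}\varphi''$, we have
\[
\langle f(V)\varphi|M\eta+K\varphi\rangle
=\langle V\varphi'|M\eta'+K\varphi'\rangle
+\ve^{-1}\langle\varphi''|M\eta''+K\varphi''\rangle .
\]
The choice $v'=S\eta'+L\varphi'$ in (\ref{my}) gives
\[
\langle v|f(V)v\rangle\leq\Vert V^{1/2}(S\eta'+L\varphi')\Vert^{2}
+\ve^{-1}\Vert S\eta''+L\varphi''\Vert^{2}.
\]
Apply (\ref{lyap}) to $(\varphi',\eta')$ and (\ref{piso}) to
$(\varphi'',\eta'')$. The left side of (\ref{reg}) is then at most
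\[
\Vert(V+\theta h)^{1/2}\eta'\Vert^{2}+\ve^{-1}\Vert\eta''\Vert^{2}
+c\Vert(1+V)^{1/2}\varphi'\Vert^{2}.
\]
The first two terms add up to $\langle\eta|f(V+\theta h)\eta\rangle$ by
(\ref{my}), and $(1+\lambda)(1+\ve\lambda)^{-2}\leq1+f(\lambda)$. This proves
(\ref{reg}).

Now let $a\in\Dom N_{0}^{1/2}=\Dom V_{0}^{1/2}$, $0<r<1$ and
$\psi_{t}=U_{r}^{t}a$. Put
$e(t)=\Vert a\Vert^{2}+\langle\psi_{t}|f(V_{t})\psi_{t}\rangle$. As $u=rv$ and
$\Vert\psi_{t}\Vert\leq\Vert a\Vert$, the formulas (\ref{wito}) and
(\ref{reg}) yield
\[
e(t)+\int_{0}^{t}\langle y|(f(V+h)-f(V+\theta h))y\rangle\,\dd x
\leq e(0)+\int_{0}^{t}c\,e\,\dd x .
\]
The integral on the left is nonnegative. By Gronwall's inequality the right
side is therefore at most $e(0)\exp\int_{0}^{t}c\,\dd x$. As $\ve\to0$, we have
$f(\lambda)\uparrow\lambda$ and
$f(\lambda+h)-f(\lambda+\theta h)\to(1-\theta)h$. Fatou's lemma gives
(\ref{main}) for $U_{r}^{t}a$.

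Since $\theta<1$ and $\inf h>0$, the norms
$\Vert v_{r}\Vert_{2}\leq\Vert y\Vert_{2}+\Vert L\Vert_{2}\Vert a\Vert$ are
bounded uniformly in $r$. By (\ref{def}) and Theorem 2(iii), there is a unique
solution of finite flux. It preserves the norm and is the uniform limit of
$U_{r}^{t}a$. The preceding computation applies to it with $r=1$ and gives
(\ref{main}). As the $U_{r}^{t}$ are contractions, the convergence, the
isometry and the continuity extend by density to all $a\in\cG$.

(ii) For a pseudounitary generator $M^{\ast}=-S^{\ast}L$ and
$K+L^{\ast}L=-K^{\ast}$. Hence (\ref{eq}) is equivalent to
\[
y=S^{\ast}u+M^{\ast}\psi,\qquad-g=L^{\ast}u+K^{\ast}\psi .
\]
By (\ref{rev}), this is the equation (\ref{eq}) for $\tilde{\psi}$ with the
reflected generator. The latter is pseudounitary, since $L^{\ast}=-MS^{\ast}$
and $MM^{\ast}=L^{\ast}L$. It satisfies the forward condition on $[0,t)$ with
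the weight $h\circ\rho$. By (i), for each $b$ in a dense subspace of $\cG$
there is a solution $\varphi$ of (\ref{eq}) of finite flux on $[0,t]$ with
$\varphi_{t}=b$ and $\varphi_{0}=R\tilde{U}^{t}Rb$. Let $u_{\varphi}$ be its
outgoing trace. Polarizing (\ref{bal}) for $\varphi$ and $U_{r}a$, we get
\[
\langle b|U_{r}^{t}a\rangle-\langle\varphi_{0}|a\rangle
=-(1-r)\int_{0}^{t}\langle u_{\varphi}|v_{r}\rangle\,\dd x,\qquad a\in\cG .
\]
By (\ref{def}), $\Vert v_{r}\Vert_{2}\leq(1-r^{2})^{-1/2}\Vert a\Vert$. Hence
$\Vert U_{r}^{t\ast}b-\varphi_{0}\Vert\leq(1-r)^{1/2}\Vert u_{\varphi}\Vert_{2}
\to0$, and the convergence extends to all $b$.

(iii) By (i) and (ii), both $U^{t}$ and $U^{t\ast}$ are isometric.
\end{proof}

In the next statement, a bound on a commutator with $N=N_{x}$ includes the
assumption that the coefficient maps $\Dom N$ into $\Dom N$.

\begin{corollary}
Let a pseudoisometric generator satisfy
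\begin{equation}\label{comm}
\Vert[N,S]\Vert_{\infty}<1,\qquad\Vert[N,L](1+N)^{-1/2}\Vert_{2}<\infty .
\end{equation}
Then, with no further condition on $H$, the Abel solution exists and is
isometric. It is unitary if the generator is pseudounitary and (\ref{comm})
holds also for $\bar{N}$. If, in addition to (\ref{comm}),
$\Vert[N,H](1+N)^{-1/2}\Vert_{1}<\infty$, then the forward condition holds, so
that $U^{t}a$ has finite flux for $a\in\Dom N_{0}^{1/2}$.
\end{corollary}

Indeed, let us begin with the last assertion and take $h=1$. The left side of
(\ref{lyap}), minus $\Vert N^{1/2}\eta\Vert^{2}$, equals
\[
\langle S\eta|[N,S]\eta\rangle+2\re\langle S\eta|[N,L]\varphi\rangle
+\re\langle L\varphi|[N,L]\varphi\rangle-\ii\langle\varphi|[N,H]\varphi\rangle .
\]
Put $\sigma=\Vert[N,S]\Vert_{\infty}$, and let $\lambda(x)$ and $\mu(x)$ be the
norms of $[N,L](1+N)^{-1/2}$ and $[N,H](1+N)^{-1/2}$. Then (\ref{lyap}) holds
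for any $\theta\in(\sigma,1)$, with the integrable function
$c=\lambda^{2}/(\theta-\sigma)+\lambda\Vert L\Vert+\mu$. In the pseudounitary
case the corresponding bounds for $\bar{N}$ give the backward condition in the
same way. Here one uses that $S^{\ast}$ preserves $\Dom\bar{N}$, with
$[\bar{N},S^{\ast}]=-[\bar{N},S]^{\ast}$, and that
$[\bar{N},M^{\ast}]=-[\bar{N},S^{\ast}]L-S^{\ast}[\bar{N},L]$. In particular,
Theorem 3 proves the corollary for $H=0$.

For general $H$, let $P_{r}(t,s)$ be the solution operator of (\ref{eqz}) from
$s$ to $t$, with $z=r$ and with $K$ replaced by $K_{0}=-\frac{1}{2}L^{\ast}L$.
By Theorem 3 on $[s,\tau)$, these contractions converge strongly to isometries
$P(t,s)$, and $P(t,s)P(s,s')=P(t,s')$. By Theorem 2(i) and (\ref{rev}), for
each $b\in\cG$ there is a process $\varphi$ of finite flux on $[0,t]$ with
\[
\varphi_{t}=b,\qquad y_{\varphi}=rS^{\ast}u_{\varphi}+M^{\ast}\varphi,\qquad
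-g_{\varphi}=rL^{\ast}u_{\varphi}+K_{0}\varphi .
\]
Let $\psi$ have finite flux on $[s,t]$ and satisfy $u=r(Sy+L\psi)$ and
$g=My+K_{0}\psi+k$, with $k\in L^{1}$. The polarized formula (\ref{ito}) gives
\[
\langle b|\psi_{t}\rangle=\langle\varphi_{s}|\psi_{s}\rangle
+\int_{s}^{t}\langle\varphi|k\rangle\,\dd x .
\]
The case $k=0$ shows that $\varphi_{s}=P_{r}(t,s)^{\ast}b$. The case
$k=-\ii H\psi$ then gives
\[
U_{r}^{t}a=P_{r}(t,0)a-\ii\int_{0}^{t}P_{r}(t,s)H(s)U_{r}^{s}a\,\dd s .
\]
The $n$-th term of the resulting Dyson series is bounded by
$\Vert a\Vert\Vert H\Vert_{1}^{n}/n!$, and has a limit as $r\uparrow1$ by
dominated convergence. So $\psi_{t}=\lim U_{r}^{t}a$ exists and satisfies the
same equation with $P$ in place of $P_{r}$. Expanding its squared norm, and
using $P(t,s)^{\ast}P(t,s')=P(s,s')$ for $s'\leq s$, we find
\[
\Vert\psi_{t}\Vert^{2}=\Vert a\Vert^{2}
+2\re\int_{0}^{t}\langle\psi_{s}|-\ii H(s)\psi_{s}\rangle\,\dd s
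=\Vert a\Vert^{2}.
\]
If all $P(t,0)$ are unitary, then $P(t,0)^{\ast}U^{t}$ is the chronological
exponential of the integrable skew-Hermitian function
$-\ii P(s,0)^{\ast}H(s)P(s,0)$. Hence $U^{t}$ is unitary.

As an example, consider the Weyl operators, defined on product vectors by
\[
W(f)k^{\otimes}=\exp\{-\tfrac{1}{2}\Vert f\Vert^{2}-\langle f|k\rangle\}
(f+k)^{\otimes}.
\]
For $N=N(\Delta)$, the operator $W(f)^{\ast}NW(f)-N$ is the sum of the creation
and annihilation operators of $f1_{\Delta}$ and the constant
$\Vert f1_{\Delta}\Vert^{2}$. Hence
$\Vert[N,W(f)](1+N)^{-1/2}\Vert\leq2\Vert f\Vert+\Vert f\Vert^{2}$. Let $S(x)$
be unitary in $\cH\otimes\cE$, and let $L(x)=\sum_{j}l_{j}(x)\otimes W(f_{j})$
be a finite sum with $\Vert l_{j}\Vert_{2}<\infty$. Then the evolution is
unitary for every $H$, whatever the sizes and the supports of the $f_{j}$.

\section{Explosive QS evolutions and sharpness of the conditions}

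Let $\cH=\cE=\mathbb{C}$. We call a generator \emph{purely anticipating} if at
time $x$ it acts only on the factor $\cF_{[x,\tau)}$. We say that it is
\emph{explosive} if
\begin{equation}\label{expl}
\sup_{0<r<1}\Vert U_{r}^{\tau}a\Vert<1
\end{equation}
for some unit vector $a\in\bigcap_{\xi}\cG(\xi)$. An explosive generator has
no isometric Abel solution. By Theorem 2(iii) it has no solution of finite
flux starting from $a$, and hence no solution with $U^{0}=\hat{I}$ among the
processes of [1, Theorem 2].

\begin{theorem}
There are explosive, purely anticipating, pseudounitary generators of each of
the following kinds.

\textup{(a)} $L=M=K=0$ and $S(x)=W(1_{[x,1)})$, with $\tau=1$. The kernels of
these operators are relatively bounded in the sense of \textup{[1, (2.3)]},
uniformly in $x$.

\textup{(b)} $L=M=K=0$ and $\Vert[N_{x},S(x)]\Vert=1$ for all $x$.

\textup{(c)} $S=1$, $H=0$, $\Vert L\Vert_{\infty}=1$, and
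$\Vert[N,L](1+N)^{-\alpha}\Vert_{2}<\infty$ for every $\alpha>1/2$.

In case \textup{(a)}, for a suitable unit vector $a$, the equation (\ref{eq})
has exactly one solution among all processes with $y(x)\in\cG$ for almost
every $x$, and $\Vert\psi_{t}\Vert<1$ for every $t>0$.
\end{theorem}

\begin{proof}
(a) For real $f$, the kernel of $W(f)$ is the product kernel
$\mathbf{f}^{\otimes}$ of [1] with $f_{0}^{0}=1$, $f_{+}^{0}=f=-f_{0}^{-}$ and
$f_{+}^{-}=-f^{2}/2$. This gives the uniform relative bound.

Let $\omega_{n}(t)\in\cF_{[t,\infty)}$ be the normalized product vector of the
function $n1_{[t,1)}$, so that $S(x)\omega_{n}(x)=\omega_{n+1}(x)$. Take
$a=\omega_{1}(0)$. For $0<r\leq1$ define, with $n=|\vk^{t}|$,
\begin{equation}\label{birth}
\psi_{t}(\vk)=r^{n}n!\,\exp\Bigl\{-\frac{1}{2}\int_{0}^{t}
(1+|\vk^{s}|)^{2}\dd s\Bigr\}\,[\omega_{n+1}(t)](\vk\setminus\vk^{t}).
\end{equation}
The normalizing factor of $\omega_{n+1}(t)$ is
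$\exp\{-\frac{1}{2}(n+1)^{2}(1-t)\}$. Hence the paths are constant between the
points of $\vk$, and $g=0$. With $n=|\vk^{x}|$, the incoming trace is
$y(x,\vk)=(n+1)\psi_{x}(\vk)$. The outgoing trace is obtained from
$\psi_{x}(\vk)$ by replacing $r^{n}n!\,\omega_{n+1}$ with
$r^{n+1}(n+1)!\,\omega_{n+2}$. Thus $u=rSy$.

Consider the pure birth process which starts at $0$ and leaves the state $n$
at rate $(n+1)^{2}$. Let $p_{n}(t)$ be the probability of the state $n$ at
time $t$. On this event the jump times have the density
$(n!)^{2}\exp\{-\int_{0}^{t}(1+|\vk^{s}|)^{2}\dd s\}$. Therefore
\[
\Vert\psi_{t}\Vert^{2}=\sum_{n}r^{2n}p_{n}(t),\qquad
\Vert y\Vert_{2}^{2}=\sum_{n}r^{2n}\int_{0}^{1}(n+1)^{2}p_{n}(x)\,\dd x
\leq\sum_{n}r^{2n}.
\]
For $r<1$ the flux is finite, so (\ref{birth}) equals $U_{r}^{t}a$. For all
$r\leq1$ we have $\Vert\psi_{t}\Vert^{2}\leq\mathsf{P}(\zeta>t)$. Here
$\zeta=\sum_{k\geq1}E_{k}/k^{2}$ is the explosion time, with independent
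standard exponential variables $E_{k}$.

Choose $m$ with $\sum_{k>m}k^{-2}<t/2$. The sum of the terms of $\zeta$ with
$k>m$ is less than $t/2$ with positive probability, by Markov's inequality.
The same is true of the independent finite sum over $k\leq m$. Hence
$\mathsf{P}(\zeta>t)<1$ for all $t>0$, which proves (\ref{expl}).

Let now $r=1$. The flux is infinite, and we must specify the meaning of
$S(x)y(x)$. The operator $S(x)$ commutes with $\bar{N}_{x}$, so it acts
separately on each sector $\{|\vk^{x}|=n\}$. Thus (\ref{eq}) makes sense
whenever the restriction of $y(x)$ to each sector is square integrable, and
\emph{the condition $y(x)\in\cG$ in the last assertion of the theorem is to be
read in this sectorwise sense}. The process (\ref{birth}) with $r=1$ is such a
solution, because the squared norms of these restrictions are
$(n+1)^{2}p_{n}(x)$.

Any solution equals $a(\vk)$ when $\vk^{t}=\emptyset$. Its values on
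$\{|\vk^{t}|=n\}$ determine $y(x)$ on the $n$-th sector, hence also
$u(x)=S(x)y(x)$ on that sector, and hence its values on $\{|\vk^{t}|=n+1\}$.
The uniqueness follows by induction.

(b) Let $\tau=1$. Let $\Omega$ be the vacuum of $\cF_{[x,1)}$, and let $e_{x}$
be the one-particle unit vector $(1-x)^{-1/2}1_{[x,1)}$. Let $S(x)$ exchange
$\Omega$ and $e_{x}$ and fix their orthogonal complement in $\cF_{[x,1)}$.
Then $[N_{x},S(x)]=|e_{x}\rangle\langle\Omega|-|\Omega\rangle\langle e_{x}|$
has norm $1$. Take $a=e_{0}$ and put
\[
\psi_{t}(\vk)=r^{n}\prod_{k=1}^{n}(1-x_{k})^{-1/2}\quad\text{if}\quad
\vk=\{x_{1},\dots,x_{n+1}\},\ \ x_{1}<\dots<x_{n}<t\leq x_{n+1}<1,
\]
and $\psi_{t}(\vk)=0$ otherwise. Let $\pi_{x}\in\cF_{[0,x)}$ be the product
vector of the function $r(1-s)^{-1/2}$. Then $g=0$,
$y(x)=\pi_{x}\otimes\Omega$ and $u(x)=r\pi_{x}\otimes e_{x}=rS(x)y(x)$. The
function $\Vert\pi_{x}\Vert^{2}=(1-x)^{-r^{2}}$ is integrable for $r<1$. Hence
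$U_{r}^{1}a=\psi_{1}=0$.

(c) Put $m_{k}=4^{k+3}$ and $\ve_{k}=\pi/(4m_{k})$ for $k\geq1$. Let
$I_{k}=[t_{k-1},t_{k})$ be adjacent intervals of lengths $\ve_{k}^{2}$, with
$t_{0}=0$, and let $\tau=\lim t_{k}$. Denote by $b_{k}$ the annihilation
operator of the mode $\ve_{k}^{-1}1_{I_{k}}$, and by
$|j\rangle\in\cF_{I_{k}}$ the unit vector with $j$ quanta, all in this mode.
Put
\[
q_{k}=b_{k}+b_{k}^{\ast},\qquad
\chi_{k}=m^{-1/2}\sum_{j=m^{2}}^{m^{2}+m-1}|j\rangle,\qquad m=m_{k}.
\]
We have $q_{k}|j\rangle=\sqrt{j}\,|j-1\rangle+\sqrt{j+1}\,|j+1\rangle$, and all
the square roots which occur lie in $[m,m+\frac{1}{2}]$. So the coefficients of
$m^{1/2}(q_{k}-2m)\chi_{k}$ have modulus at most $1$ at the $m-2$ interior
indices, at most $m+1$ at the four boundary indices, and vanish elsewhere.
Hence $\Vert(q_{k}-2m)\chi_{k}\Vert\leq5m^{1/2}$, and
\begin{equation}\label{sq}
\Vert(\ve_{k}q_{k}-\pi/2)\chi_{k}\Vert\leq4m_{k}^{-1/2}=2^{-k-1}.
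\end{equation}

Let $X_{k}$ be the Hermitian operator in $\cF_{I_{k+1}}\otimes\cF_{I_{k+2}}$
which exchanges $\chi_{k+1}\otimes\Omega$ and $\chi_{k+1}\otimes\chi_{k+2}$
and vanishes on their orthogonal complement. For $x\in I_{k}$ define
\[
S=1,\qquad L=M=-\ii X_{k},\qquad K=-\tfrac{1}{2}X_{k}^{2}.
\]
This generator is pseudounitary and purely anticipating. Let
$N'=N(I_{k+1}\cup I_{k+2})$, and let $E$ be its spectral projection for
$[m_{k+1}^{2},4m_{k+2}^{2}]$. Then $X_{k}=EX_{k}E$. For $x\in I_{k}$ we have
$[N_{x},X_{k}]=[N',X_{k}]$ and $N_{x}\geq N'$. Consequently
\[
\Vert[N,L](1+N)^{-\alpha}\Vert_{2}^{2}
\leq\sum_{k}\ve_{k}^{2}\bigl(8m_{k+2}^{2}m_{k+1}^{-2\alpha}\bigr)^{2}
=\mathrm{const}\sum_{k}m_{k}^{2-4\alpha},
\]
which is finite for $\alpha>1/2$.

Let us solve (\ref{eqz}) on $I_{k}$ with $z=r$. Take an initial vector
$\varphi\otimes f^{\otimes}$, where $f\in L^{2}(I_{k})$, and where $\varphi$
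belongs to the complementary factor and $X_{k}\varphi=\lambda\varphi$ with
$\lambda\in\{0,\pm1\}$. Such vectors are total. The solution is
\[
\exp\Bigl\{-\int_{t_{k-1}}^{t}(\ii\lambda f+\tfrac{1}{2}\lambda^{2})\dd s\Bigr\}
\,\varphi\otimes\bigl(r(f-\ii\lambda)1_{[t_{k-1},t)}
+f1_{[t,t_{k})}\bigr)^{\otimes},
\]
since its traces are $y=f\psi$ and $u=r(f-\ii\lambda)\psi$, and its drift is
$-(\ii\lambda f+\frac{1}{2}\lambda^{2})\psi$. At $t=t_{k}$ it equals
$\varphi\otimes r^{N(I_{k})}W(-\ii\lambda1_{I_{k}})f^{\otimes}$. So the solution
operator across $I_{k}$ is $r^{N(I_{k})}Y_{k}$, with the unitary operator
$Y_{k}=\exp\{-\ii\ve_{k}q_{k}X_{k}\}$. As $N(I_{j})$ commutes with $Y_{k}$ for
$j<k$,
\[
U_{r}^{t_{k}}=r^{N([0,t_{k}))}Y_{k}\cdots Y_{1}.
\]

Let $a_{k}=(-\ii)^{k}\chi_{1}\otimes\dots\otimes\chi_{k+2}\otimes\Omega$ and
$a=a_{0}$. Then $\exp\{-\ii\pi X_{k}/2\}a_{k-1}=a_{k}$. Since $X_{k}$ commutes
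with $q_{k}$ and has norm $1$, the estimate (\ref{sq}) gives
$\Vert Y_{k}a_{k-1}-a_{k}\Vert\leq2^{-k-1}$. Thus
$\Vert Y_{k}\cdots Y_{1}a-a_{k}\Vert\leq\frac{1}{2}$, and by Theorem 2(ii)
\[
\Vert U_{r}^{\tau}a\Vert\leq\Vert U_{r}^{t_{k}}a\Vert
\leq r^{m_{k}^{2}}+\tfrac{1}{2}.
\]
Letting $k\to\infty$, we obtain $\Vert U_{r}^{\tau}a\Vert\leq\frac{1}{2}$ for
all $r<1$.
\end{proof}

These generators commute with $\bar{N}_{x}$, so they satisfy all the
hypotheses concerning the past. Hence (b) shows that the strict inequality in
(\ref{comm}), and the condition $\theta<1$ in Theorem 3, cannot be relaxed to
allow equality. Likewise (c) shows that the exponent $1/2$ in (\ref{comm})
cannot be increased. A condition on the past is needed as well.

\begin{corollary}
There are bounded adapted pseudounitary generators whose evolution $U^{\tau}$
is isometric but not unitary. One of them is $S(x)=W(-1_{[0,x)})$,
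$L=M=K=0$, with $\tau=1$. Another has $S=1$ and $H=0$.
\end{corollary}

Indeed, reflect the generators (a) and (c) on $[0,\tau]$. The reflected
generators are adapted, so their evolutions $\tilde{U}^{t}$ are isometric by
Theorem 3(i). The equation on $[0,t]$ does not involve the factor
$\cF_{[t,\infty)}$. Hence $\tilde{U}^{t}$ is adapted, the incoming trace on a
product vector $k^{\otimes}$ is $k(x)\tilde{U}^{x}k^{\otimes}$, and (\ref{eq})
is the usual equation of [2]. The original generators satisfy the backward
condition with $\theta=c=0$. By Theorem 3(ii), $U_{r}^{\tau}a$ converges weakly
to $R\tilde{U}^{\tau\ast}Ra$. Therefore $\Vert\tilde{U}^{\tau\ast}Ra\Vert<1$
by (\ref{expl}).

We have not treated coefficients which are unbounded in $\cG$ at a fixed time,
nor the noninner flows of [1, Theorem 4]. In the commutative Wiener case, an
It\^{o} formula requiring differentiability only with respect to the future
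was proved by Al\`{o}s and Nualart [16], and Skorokhod equations were solved
through anticipating Girsanov transformations by Buckdahn [17]. Those results
rest on different hypotheses, and we do not claim to include them.

\section{References}

\begin{enumerate}
\item Belavkin V.P., \textit{A quantum nonadapted It\^{o} formula and
stochastic analysis in Fock scale}, J. Funct. Anal. \textbf{102} (1991),
414--447; arXiv:math-ph/0512076.

\item Hudson R.L., Parthasarathy K.R., \textit{Quantum It\^{o}'s formula and
stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\item Belavkin V.P., \textit{Chaotic states and stochastic integration in
quantum systems}, Russian Math. Surveys \textbf{47} (1992);
arXiv:math/0512265.

\item Lindsay J.M., \textit{Quantum and non-causal stochastic calculus},
Probab. Theory Related Fields \textbf{97} (1993), 65--80.

\item Attal S., Lindsay J.M., \textit{Quantum stochastic calculus with maximal
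operator domains}, Ann. Probab. \textbf{32} (2004), 488--529.

\item Belavkin V.P., Brown M.F., \textit{Multiple Q-adapted integrals and
It\^{o} formula of noncommutative stochastic calculus in Fock space},
arXiv:1112.0159.

\item Accardi L., Fagnola F., Quaegebeur J., \textit{A representation free
quantum stochastic calculus}, J. Funct. Anal. \textbf{104} (1992), 149--197.

\item Vincent-Smith G.F., \textit{Unitary quantum stochastic evolutions},
Proc. London Math. Soc. (3) \textbf{63} (1991), 401--425.

\item Belton A.C.R., Lindsay J.M., Skalski A.G., \textit{Quantum Feynman--Kac
perturbations}, arXiv:1202.6489.

\item Chebotarev A.M., \textit{Quantum stochastic differential equation is
unitary equivalent to a symmetric boundary value problem in Fock space},
arXiv:quant-ph/9702061.

\item Gregoratti M., \textit{The Hamiltonian operator associated with some
quantum stochastic evolutions}, Comm. Math. Phys. \textbf{222} (2001),
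181--200.

\item Kato T., \textit{On the semi-groups generated by Kolmogoroff's
differential equations}, J. Math. Soc. Japan \textbf{6} (1954), 1--15.

\item Sz.-Nagy B., Foia\c{s} C., \textit{Harmonic Analysis of Operators on
Hilbert Space}, North-Holland, Amsterdam, 1970.

\item Chebotarev A.M., Fagnola F., \textit{Sufficient conditions for
conservativity of minimal quantum dynamical semigroups}, J. Funct. Anal.
\textbf{153} (1998), 382--404.

\item Fagnola F., \textit{Pure birth and pure death processes as quantum flows
in Fock space}, Sankhy\={a} Ser. A \textbf{53} (1991), 288--297.

\item Al\`{o}s E., Nualart D., \textit{An extension of It\^{o}'s formula for
anticipating processes}, J. Theoret. Probab. \textbf{11} (1998), 493--514.

\item Buckdahn R., \textit{Anticipative Girsanov transformations and Skorohod
stochastic differential equations}, Mem. Amer. Math. Soc. \textbf{111} (1994).
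\end{enumerate}

\end{document}
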